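\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theoi}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathfrak U}
\newcommand{\Ng}{\mathcal N(\Gamma)}
\newcommand{\Cech}{\check{\mathcal C}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[$L_2$ cohomology of holonomic $\D$-modules]{A short construction of $L_2$ cohomology for holonomic $\D$-modules on infinite covering spaces}
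\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Eyssidieux's theorem which constructs the $L_2$ cohomology of a holonomic $\D$-module on a Galois covering of a compact complex manifold and compares its Betti and De Rham versions in Farber's category. Finiteness and duality are proved over the group ring by cutting along a fundamental domain. The analysis reduces to one lemma on Hilbert spaces. No good filtration is needed.

\noindent 2020 AMS Classification: 32C38, 32S60, 46L10, 58J22.

\noindent Keywords: $\D$-modules, constructible sheaves, $L_2$ cohomology, Atiyah's $L_2$ index theorem, Verdier duality.
\end{abstract}

\maketitle

This article gives a new proof of the main theorem of \cite{E22}, the starting point of Eyssidieux's programme of an $L_2$ cohomology theory for Hodge modules.

Let $\pi:\wt X\to X$ be a Galois covering of a compact complex manifold, with group $\Gamma$. Following Atiyah's index theorem \cite{Ati}, Campana--Demailly \cite{CD} and Eyssidieux \cite{Eys} attached $L_2$ cohomology groups to coherent analytic sheaves on $X$. It is shown in \cite{Eys} that these groups come from the abelian category $E_f(\Gamma)$ of Farber and L\"uck \cite{Far,Luc}, whose objects have Novikov--Shubin invariants as well as a von Neumann dimension. In \cite{E22} the theory is extended to constructible complexes $F$ and coherent $\D_X$-modules $\M$, by the formulas
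\begin{align*}
\HH^q_{(2)}(\wt X,F)&=\HH^q\bigl(X,\ell^2\Gamma\otimes_{\C\Gamma}\pi_!\pi^{-1}F\bigr),\\
\HH^q_{DR,(2)}(\wt X,\M)&=\HH^q\bigl(X,DR(\A\otimes_{\OO_X}\M)\bigr).
\end{align*}
Here $\A=l^2\pi_*\OO_X$ is the sheaf of holomorphic functions upstairs that are square integrable locally over $X$. In the first formula a real complex is understood to be complexified.

Let $MD'(X)$ be the abelian category of triples $\MM=(\M,P,\alpha)$, with $\M=\MM^{DR}$ a holonomic $\D_X$-module, $P=\MM^{Betti}$ a real perverse sheaf, and $\alpha:P\otimes_\R\C\to DR(\M)$ an isomorphism in the derived category.

\begin{theoi}\label{main}
There are a $\partial$-functor
$$L_2dR:D^bMD'(X)\longrightarrow D^bE_f(\Gamma)$$
and, for $q\in\Z$, isomorphisms in $E_f(\Gamma)$, functorial in $\MM\in MD'(X)$,
$$H^q(L_2dR(\MM))\cong\HH^q_{(2)}(\wt X,\MM^{Betti})\cong\HH^q_{DR,(2)}(\wt X,\MM^{DR}).$$
On the Betti side, this functor commutes with proper direct images and obeys Atiyah's $L_2$ index formula and Poincar\'e--Verdier duality.
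\end{theoi}

The last three properties are spelled out in Propositions \ref{betti} and \ref{duality}. As in \cite{E22}, they are proved for all equivariant constructible complexes on cocompact subanalytic $\Gamma$-spaces. The De Rham group is made an object of $E_f(\Gamma)$ by parametrizing its classes by \v Cech cocycles with $L^2$ bounds. We prove that this can be done in only one way. Restricting to the subcategory $MD(X)$ where $\M$ has a global good filtration, we recover \cite[Theorem 1]{E22}, with the same $E_f(\Gamma)$-structures.

\vskip 0.2cm

The proof in \cite{E22} builds the two lifts to $E_f(\Gamma)$ separately and then compares them. The Betti lift uses equivariant triangulations and a cellular form of Verdier duality. The De Rham lift uses good filtrations, Saito's differential complexes, the $L^2$ version of Cartan's Theorem B, and the finiteness theorem of \cite{Eys} with its calculus of Montelian modules.

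We use none of these. We build a single finite complex, over the group ring, and show that it computes both sides. Its properties are checked on complexes induced from the trivial group, where they are the classical ones. All the analysis comes from Lemma \ref{select}. Applied to germs at a point, this lemma gives the comparison isomorphism. Applied to \v Cech cochains, it gives the uniqueness of the lift, and hence its functoriality. Beyond Farber's category, we need only standard sheaf theory, commutative algebra and functional analysis.

Several ideas are borrowed. The complex $R\Gamma_c(\wt X,\pi^{-1}F)$ of modules over the group ring is the Mellin transform of Gabber--Loeser \cite{GL}. Its perfectness and duality on compact tori appear in \cite[\S2]{BSS}, and non-abelian groups are considered in \cite{LMW}. For flat bundles, the De Rham theorem in Farber's category is due to Shubin \cite{Shu}. Lemma \ref{select} is Douglas's lemma \cite{Dou} combined with the Baire argument of Grothendieck's factorization theorem \cite{Gro}. The open mapping theorem is already the source of estimates uniform in the sheets in \cite{CD,Eys,E22}. Corollary \ref{flat} is essentially in \cite{CD,Eys}; we reprove it because it follows at once from our local lemma.

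\vskip 0.2cm

Section 1 constructs the finite complex. Section 2 proves the comparison on stalks. Section 3 shows that the De Rham groups have at most one natural lift to $E_f(\Gamma)$. Section 4 proves the properties of the Betti side and completes the proof of Theorem \ref{main}.

\section{Constructible $L_2$-cohomology}

Throughout, $\Gamma$ is a countable group and $k$ is $\R$ or $\C$. The space $\ell^2=\ell^2\Gamma$ is a left module over the von Neumann algebra $\Ng$ and a right module over $k\Gamma$.

\subsection{Equivariant constructible complexes}

Let $Y$ be a \emph{cocompact subanalytic $\Gamma$-space}. This means a closed invariant subanalytic subset of a real analytic manifold with a proper analytic action of $\Gamma$, such that $X=\Gamma\backslash Y$ is compact. Let $\pi:Y\to X$ be the quotient map. Denote by $D_\Gamma(Y)$ the derived category of bounded complexes of equivariant sheaves of $k$-vector spaces with $\R$-constructible cohomology.

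We use the following facts from \cite[\S8.4]{KS}. Constructibility is preserved by Verdier duality, by proper direct images, and by $F\mapsto F_Z$ (restriction to a locally closed subanalytic set $Z$, followed by extension by zero). A constructible complex with compact support has finite dimensional cohomology.

Let $G$ be a bounded constructible complex, not equivariant, whose terms are supported in a compact set. The locally finite sum
$$\Ind G=\bigoplus_{\gamma\in\Gamma}\gamma_*G$$
is an object of $D_\Gamma(Y)$. We call such objects \emph{induced}.

\begin{lem}\label{cut}
There are finitely many relatively compact, locally closed subanalytic sets $Z_i\subset Y$ such that every $F\in D_\Gamma(Y)$ has a finite filtration whose $i$-th graded piece is a direct summand of $\Ind F_{Z_i}$. If the action is free, this piece is $\Ind F_{Z_i}$, and $\pi$ maps the $Z_i$ homeomorphically onto the parts of a partition of $X$.
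\end{lem}

\begin{proof}
A point with stabilizer $\Sigma$ has a relatively compact subanalytic open neighbourhood $U$ which is $\Sigma$-invariant and disjoint from $\gamma U$ for $\gamma\notin\Sigma$: intersect the $\Sigma$-translates of a small ball. Choose finitely many such pairs $(U_i,\Sigma_i)$ with $Y=\bigcup\Gamma U_i$. Put
$$Y_i=\bigcup_{j\le i}\Gamma U_j,\qquad Z_i=U_i\setminus Y_{i-1}.$$
The subcomplexes $F_{Y_i}$ filter $F$, with graded pieces $F_{\Gamma Z_i}=\bigoplus_{\gamma\in\Gamma/\Sigma_i}F_{\gamma Z_i}$. On the other hand $\Ind F_{Z_i}=\bigoplus_{\gamma\in\Gamma}F_{\gamma Z_i}$. The sum map $\Ind F_{Z_i}\to F_{\Gamma Z_i}$ has an equivariant section, the diagonal divided by $|\Sigma_i|$. In the free case the $\Sigma_i$ are trivial.
\end{proof}

In particular, \emph{a morphism of $\partial$-functors on $D_\Gamma(Y)$ is invertible as soon as it is invertible on induced complexes}.

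\subsection{A \v Cech model}

The space $X$ is compact and metrizable. Fix finite open coverings $\UU_1,\UU_2,\dots$ with mesh tending to $0$. Fix refinement maps such that the closure of each member of $\UU_{j+1}$ lies in the member of $\UU_j$ assigned to it.

For a bounded complex of sheaves $\mathcal S$ on $X$, let $\mathcal C(\UU_j,\mathcal S)$ be the total complex of all \v Cech cochains, and put
$$\Cech(\mathcal S)=\varinjlim_j\mathcal C(\UU_j,\mathcal S).$$
The $\UU_j$ are cofinal among open coverings, and \v Cech cohomology agrees with sheaf cohomology on a paracompact space \cite[II.5.10]{God}. So $\Cech(\mathcal S)$ represents $R\Gamma(X,\mathcal S)$, functorially in $\mathcal S$ and compatibly with any ring acting on $\mathcal S$.

\subsection{Finiteness over the group ring}

For an equivariant sheaf $F$, the stalk of $\pi_!F$ at $\pi(y)$ is $k\Gamma\otimes_{k\Sigma}F_y$, where $\Sigma$ is the finite stabilizer of $y$. Hence the functors $\pi_!$ and $\ell^2\otimes_{k\Gamma}\pi_!$ are exact. For $F\in D_\Gamma(Y)$, the complex of $k\Gamma$-modules $\Cech(\pi_!F)$ represents $R\Gamma_c(Y,F)$. By definition
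$$\HH^q_{(2)}(Y,F)=H^q\bigl(\Cech(\ell^2\otimes_{k\Gamma}\pi_!F)\bigr).$$

Let $\mathcal P$ be the homotopy category of bounded complexes of finitely generated projective $k\Gamma$-modules. It embeds as a full triangulated subcategory of $D(k\Gamma)$, and its essential image is closed under direct summands \cite[Proposition 3.4]{BN}.

\begin{prop}\label{perfect}
There is a $\partial$-functor $K:D_\Gamma(Y)\to\mathcal P$ with quasi-isomorphisms $\kappa:K(F)\to\Cech(\pi_!F)$, natural in $D(k\Gamma)$. The natural map
$$\theta:\ell^2\otimes_{k\Gamma}K(F)\longrightarrow\Cech(\ell^2\otimes_{k\Gamma}\pi_!F),\qquad \xi\otimes c\mapsto\xi\otimes\kappa(c),$$
is a quasi-isomorphism of complexes of $\Ng$-modules.
\end{prop}

\begin{proof}
Let $F=\Ind G$, and let $H$ be the finite dimensional graded space $\HH^\bullet(Y,G)$. Then
$$\pi_!F=k\Gamma\otimes_k\pi_!G,\qquad \ell^2\otimes_{k\Gamma}\pi_!F=\ell^2\otimes_k\pi_!G.$$
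Cohomology on a compact space commutes with direct sums, so $\HH^\bullet(X,E\otimes_k\pi_!G)=E\otimes_kH$ for every vector space $E$. Taking $E=k\Gamma$, we see that $K(F)=k\Gamma\otimes_kH$, with zero differential, will do. Taking $E=\ell^2$, we see that $\theta$ is a quasi-isomorphism for this $F$.

By Lemma \ref{cut}, $R\Gamma_c(Y,F)$ lies in the essential image of $\mathcal P$ for every $F$. This defines $K$ and $\kappa$. Then $\theta$ is a morphism of $\partial$-functors which is invertible on induced complexes, hence invertible.
\end{proof}

\section{$L^2$-cohomology and differential operators}

In Sections 2 and 3, $\pi:\wt X\to X$ is a Galois covering of a compact complex manifold of dimension $n$, and $k=\C$.

\subsection{A selection lemma}

A \emph{$\Gamma$-Hilbert space} is a Hilbert space with a unitary action of $\Gamma$. A \emph{$\Gamma$-operator} is a bounded equivariant linear map.

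\begin{lem}\label{select}
Let $H$ and $H_j$ be $\Gamma$-Hilbert spaces, with $j$ in a countable set. Let $R_j\subset H\oplus H_j$ be closed invariant subspaces whose projections cover $H$. Then some $R_j$ contains the graph of a $\Gamma$-operator $H\to H_j$.
\end{lem}

\begin{proof}
By Baire's theorem, one of the projections $p:R_j\to H$ has non-meagre image. By the open mapping theorem \cite[Theorem 2.11]{Rud}, it is onto. Its restriction to $(\ker p)^\perp$ is a bijective $\Gamma$-operator. Take the second component of the inverse.
\end{proof}

\subsection{Solving equations with $L^2$ coefficients}

Pull back a volume form from $X$. For $V\subset X$ open, let $\wt B(V)$ be the $\Gamma$-Hilbert space of square integrable holomorphic functions on $\pi^{-1}V$. A section of $\A$ over $U$ is a holomorphic function on $\pi^{-1}U$ which lies in $\wt B(V)$ for all $V\Subset U$. By Cauchy's inequalities, a differential operator on $V$ maps $\wt B(V)$ boundedly to $\wt B(V')$ for $V'\Subset V$. Thus $\A$ is a left $\D_X$-module.

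Fix $x\in X$ and write $\OO_x$, $\D_x$, $\A_x$ for the stalks. Choose coordinates centred at $x$ and a sheet of the covering near $x$. A germ $f\in\A_x$ is then a family $(f_\gamma)_{\gamma\in\Gamma}$ of holomorphic functions on a common neighbourhood of $x$. The algebra $\Ng$ acts on the values $f(z)\in\ell^2$, and $\ell^2\otimes_\C\OO_x$ is a subspace of $\A_x$. For $\lambda\in\ell^2$ put
$$\langle\lambda,f\rangle=\sum_\gamma\lambda_\gamma f_\gamma\in\OO_x.$$
Let $\Delta_j$ be the polydisc of radius $1/j$, for $j$ large, and let $B_j$ be the Hilbert space of square integrable holomorphic functions on $\Delta_j$. Then $\OO_x=\bigcup B_j$, and Taylor coefficients at $x$ are continuous linear forms on each $B_j$.

\begin{lem}\label{operators}
The map $f\mapsto\langle\cdot,f\rangle$ identifies $\A_x$ with the space of linear maps $\ell^2\to\OO_x$ that come from a bounded operator $\ell^2\to B_j$ for some $j$. It commutes with differential operators.
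\end{lem}

\begin{proof}
If $f\in\wt B(\Delta_j)$, the series converges in $B_j$ and $\|\langle\lambda,f\rangle\|\le\|\lambda\|\,\|f\|$. It can therefore be differentiated term by term. The basis vector $\lambda=\delta_\gamma$ recovers $f_\gamma$.

Conversely, let $\tau:\ell^2\to B_j$ be bounded and put $f_\gamma=\tau(\delta_\gamma)$. There is a constant $C$ with $|\tau(\lambda)(z)|\le C\|\lambda\|$ for all $z\in\Delta_{j+1}$. Hence $\sum_\gamma|f_\gamma(z)|^2\le C^2$ on $\Delta_{j+1}$. So $f\in\A_x$ and $\tau=\langle\cdot,f\rangle$.
\end{proof}

\begin{lem}\label{solve}
Let $T:\OO_x^a\to\OO_x^b$ be a matrix of differential operators, $S\subset\OO_x^b$ a finite dimensional subspace, and $f\in\A_x^b$. If $\langle\lambda,f\rangle\in T\OO_x^a+S$ for all $\lambda\in\ell^2$, then $f\in T\A_x^a+\ell^2\otimes S$.
\end{lem}

\begin{proof}
Put
$$R_j=\{(\lambda,g,s)\in\ell^2\oplus B_j^a\oplus S\ :\ \langle\lambda,f\rangle=Tg+s\ \text{ in }\OO_x^b\}.$$
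Each Taylor coefficient of $\langle\lambda,f\rangle-Tg-s$ is continuous in $(\lambda,g,s)$, so $R_j$ is closed. By hypothesis the projections of the $R_j$ cover $\ell^2$. Lemma \ref{select}, for the trivial group, gives bounded operators $g:\ell^2\to B_j^a$ and $s:\ell^2\to S$ with $\langle\lambda,f\rangle=Tg(\lambda)+s(\lambda)$. By Lemma \ref{operators} they define $g\in\A_x^a$ and $s\in\ell^2\otimes S$ with $f=Tg+s$.
\end{proof}

\begin{coro}\label{kunneth}
Let $\OO_x^a\xrightarrow{T}\OO_x^b\xrightarrow{T'}\OO_x^c$ be a complex of differential operators whose middle cohomology $H$ is finite dimensional. Then the natural map from $\ell^2\otimes H$ to the middle cohomology of $\A_x^a\to\A_x^b\to\A_x^c$ is bijective.
\end{coro}

\begin{proof}
Write $\ker T'=T\OO_x^a\oplus S$. If $f\in\A_x^b$ and $T'f=0$, then every $\langle\lambda,f\rangle$ lies in $\ker T'$. So Lemma \ref{solve} gives surjectivity. If $s\in\ell^2\otimes S$ lies in $T\A_x^a$, then $\langle\lambda,s\rangle\in S\cap T\OO_x^a=0$ for all $\lambda$, so $s=0$.
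\end{proof}

\begin{coro}\label{flat}
\begin{enumerate}
\item $\A_x$ is flat over $\OO_x$.
\item Let $m_1,\dots,m_b$ be elements of an $\OO_x$-module $N$, and $V$ an open neighbourhood of $x$. The map $\wt B(V)^b\to\A_x\otimes_{\OO_x}N$, $f\mapsto\sum f_i\otimes m_i$, has closed kernel.
\end{enumerate}
\end{coro}

\begin{proof}
(1) Every ideal $\mathfrak a$ of the noetherian ring $\OO_x$ fits in an exact sequence $\OO_x^a\to\OO_x^b\to\OO_x\to\OO_x/\mathfrak a\to0$. Corollary \ref{kunneth} with $H=0$ gives $\mathrm{Tor}_1(\A_x,\OO_x/\mathfrak a)=0$.

(2) Write the module of relations among the $m_i$ as $R=T\OO_x^a$, with $T$ an $\OO_x$-linear map. By (1), $\sum f_i\otimes m_i=0$ if and only if $f\in T\A_x^a$. By Lemma \ref{solve}, this holds if and only if $\langle\lambda,f\rangle\in R$ for all $\lambda$. Krull's theorem gives $R=\bigcap_r(R+\mathfrak m_x^r\OO_x^b)$. Membership in $R+\mathfrak m_x^r\OO_x^b$ is a linear condition on finitely many Taylor coefficients, so it is a closed condition on $f$.
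\end{proof}

\subsection{The comparison on stalks}

We place De Rham complexes in degrees $[-n,0]$ and write $DR_2(\M)=DR(\A\otimes_{\OO_X}\M)$. Its terms are those of $\A\otimes_{\OO_X}DR(\M)$, and
\begin{equation}\label{leibniz}
d(f\otimes m)=\sum_l\partial_lf\otimes(dz_l\wedge m)+f\otimes dm.
\end{equation}
The local system $\mathcal L=\ell^2\otimes_{\C\Gamma}\pi_!\C_{\wt X}$ is the subsheaf of horizontal sections of $\A$: for a sheet $V_0$, the section $\xi\otimes1_{V_0}$ is the function $\sum_\gamma\xi_\gamma1_{\gamma V_0}$. This gives an $\Ng$-linear morphism of complexes, natural in $\M$,
$$\iota:\ \ell^2\otimes_{\C\Gamma}\pi_!\pi^{-1}DR(\M)=\mathcal L\otimes_\C DR(\M)\longrightarrow DR_2(\M).$$

\begin{prop}\label{local}
If $\M$ is a coherent $\D_X$-module and the stalks of $DR(\M)$ have finite dimensional cohomology, then $\iota$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
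Fix $x$. The ring $\D_x$ is noetherian, so $\M_x$ has a resolution $\cdots\to\D_x^{r_1}\to\D_x^{r_0}$ by free modules of finite rank. Let $E$ be a left $\D_x$-module which is flat over $\OO_x$. Then $N\mapsto DR(E\otimes_{\OO_x}N)$ is an exact functor to complexes. In coordinates it is the Koszul complex of $\partial_1,\dots,\partial_n$.

The map $\C[\partial]\otimes_\C E\to E\otimes_{\OO_x}\D_x$, $\partial^\beta\otimes e\mapsto\partial^\beta(e\otimes1)$, is bijective, as one sees by filtering by the order. Hence $DR(E\otimes_{\OO_x}\D_x)$ is a resolution of $E$. The augmentation is $e\otimes Q\mapsto Q^te$, where $Q^t$ is the formal transpose. It turns right multiplication by $Q'$ on $\D_x$ into the action of $Q'^{\,t}$ on $E$.

The double complex obtained from the resolution of $\M_x$ therefore gives quasi-isomorphisms, natural in $E$, between $DR(E\otimes_{\OO_x}\M_x)$ and
$$C(E)=(\cdots\to E^{r_1}\to E^{r_0}).$$
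The differentials of $C(E)$ are matrices of differential operators which do not depend on $E$.

Apply this to $E=\OO_x$, $\ell^2\otimes_\C\OO_x$ and $\A_x$, the last being flat by Corollary \ref{flat}. The first case shows that $C(\OO_x)$ has finite dimensional cohomology. The other two identify $\iota_x$ with $\ell^2\otimes C(\OO_x)\to C(\A_x)$. This is a quasi-isomorphism by Corollary \ref{kunneth}.
\end{proof}

\section{Farber's category and Hilbert presentations}

\subsection{The category $E_f(\Gamma)$}\label{farber}

We recall the construction of \cite{Far}. A Hilbert $\Gamma$-module of finite type is a closed invariant subspace of some $(\ell^2)^r$, up to isomorphism. An object of $E_f(\Gamma)$ is a $\Gamma$-operator $e:E_1\to E_2$ between such modules. A morphism $e\to e'$ is a pair of $\Gamma$-operators with $\varphi_2e=e'\varphi_1$, taken modulo the pairs for which $\varphi_2$ factors through $e'$ by a $\Gamma$-operator.

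This category is abelian, and it contains each module $E$ of finite type as $0\to E$. The $q$-th cohomology object of a complex $L$ of such modules is $L^{q-1}\to\ker d^q$. The object $e$ has an underlying $\Ng$-module $\Phi(e)=E_2/eE_1$ and a reduced part $E_2/\overline{eE_1}$. Its dimension $\dim_\Gamma$ is the von Neumann dimension of the reduced part.

If the image of a $\Gamma$-operator $\psi:H\to E_2'$ lies in $e'E_1'$, then $\psi$ factors through $e'$: apply Lemma \ref{select} to $\{(h,a):\psi h=e'a\}$. It follows that \emph{the morphisms $e\to e'$ are exactly the linear maps $\Phi(e)\to\Phi(e')$ induced by a $\Gamma$-operator $E_2\to E_2'$}.

\subsection{Bounded families of cochains}

Let $\M$ be a coherent $\D_X$-module. We abbreviate $\Cech_2(\M)=\Cech(DR_2(\M))$, so that $H^q(\Cech_2(\M))=\HH^q_{DR,(2)}(\wt X,\M)$.

\begin{defi}\label{bounded}
Let $H$ be a $\Gamma$-Hilbert space and $\F$ an $\OO_X$-module. A map $u:H\to(\A\otimes_{\OO_X}\F)(U)$ is \emph{bounded} if each point of $U$ has a neighbourhood $V$ on which
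$$u(h)=\sum_{i=1}^bf_i(h)\otimes m_i$$
for some sections $m_i\in\F(V)$ and $\Gamma$-operators $f_i:H\to\wt B(V)$. A map $H\to\Cech^q_2(\M)$ is \emph{bounded} if it comes from a map to some $\mathcal C^q(\UU_j,DR_2(\M))$ with bounded components.
\end{defi}

Bounded maps are stable under sums, restrictions, composition with $\Gamma$-operators and morphisms of $\D_X$-modules. By \eqref{leibniz} and Cauchy's inequalities they are also stable under the total differential $d$. A bounded map to $\mathcal C^q(\UU_j,DR_2(\M))$ has closed kernel: this kernel is the intersection of the kernels on germs, which are closed by Corollary \ref{flat}(2).

\begin{lem}\label{countable}
For each $q$, the space $\Cech^q_2(\M)$ is the union of the images of a sequence of bounded maps $w_j:W_j\to\mathcal C^q(\UU_j,DR_2(\M))$.
\end{lem}

\begin{proof}
Choose a sequence of homogeneous local sections $m_\nu$ of $DR(\M)$ whose germs generate every stalk over $\OO_X$. For instance, take the sections $dz_{l_1}\wedge\dots\wedge dz_{l_r}\otimes\partial^\beta m$, with $m$ running through generators of $\M$ on finitely many charts.

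Let $W_j$ be the finite sum of the spaces $\wt B(U_I)$ over all pairs $(I,\nu)$ such that $U_I=U_{i_0}\cap\dots\cap U_{i_p}$ is an intersection of members of $\UU_j$, $\nu\le j$, and $m_\nu$ is defined on $U_I$ and has degree $q-p$. Let $w_j$ send $(f_{I,\nu})$ to the cochain $(\sum_\nu f_{I,\nu}\otimes m_\nu)_I$.

Let $c$ be a cochain on $\UU_i$. Each component of $c$ is, on small open sets $V$, a finite sum $\sum f_\nu\otimes m_\nu$ with $f_\nu\in\wt B(V)$. The intersections of members of $\UU_{i+1}$ are relatively compact in the corresponding intersections for $\UU_i$. So finitely many sets $V$, and finitely many $\nu$, describe the restriction of $c$ to $\UU_{i+1}$. By Lebesgue's covering lemma, for large $j$ each component of the restriction of $c$ to $\UU_j$ is given by a single such sum, with all $\nu\le j$. This restriction lies in the image of $w_j$.
\end{proof}

\begin{prop}\label{rigid}
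Let $u:H\to\Cech_2^q(\M)$ and $u':H'\to\Cech_2^q(\M)$ be bounded maps whose values are cocycles. Suppose that each $u'(h')$ is cohomologous to some $u(h)$. Then there is a $\Gamma$-operator $\varphi:H'\to H$ such that $u'(h')$ is cohomologous to $u(\varphi h')$ for all $h'$.
\end{prop}

\begin{proof}
Take the maps $w_j$ of Lemma \ref{countable} in degree $q-1$. For $l\ge j$ so large that $u$ and $u'$ are defined on $\UU_l$, let $R_{j,l}$ be the kernel of the bounded map
$$H'\oplus H\oplus W_j\to\mathcal C^q(\UU_l,DR_2(\M)),\qquad(h',h,c)\mapsto u'h'-uh-dw_jc.$$
These subspaces are closed and invariant, and their projections cover $H'$. Lemma \ref{select} gives a $\Gamma$-operator $(\varphi,\psi):H'\to H\oplus W_j$ with $u'=u\varphi+dw_j\psi$.
\end{proof}

\subsection{Uniqueness of the lift}

\begin{defi}\label{presentation}
A \emph{Hilbert presentation} of $\HH^q_{DR,(2)}(\wt X,\M)$ is an object $e:E_1\to E_2$ of $E_f(\Gamma)$ together with an isomorphism $\Phi(e)\cong\HH^q_{DR,(2)}(\wt X,\M)$ induced by a bounded map from $E_2$ to the cocycles of $\Cech^q_2(\M)$.
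\end{defi}

\begin{coro}\label{unique}
Let $\M'\to\M$ be a morphism of coherent $\D_X$-modules whose $q$-th $L_2$ De Rham groups have Hilbert presentations $e'$ and $e$. The induced linear map comes from a unique morphism $e'\to e$ in $E_f(\Gamma)$. In particular, Hilbert presentations are unique up to a unique isomorphism, and functorial.
\end{coro}

\begin{proof}
Apply Proposition \ref{rigid} to the maps $E_2\to\Cech^q_2(\M)$ and $E_2'\to\Cech_2^q(\M')\to\Cech_2^q(\M)$. Then use the description of morphisms in \S\ref{farber}.
\end{proof}

We now check that this is the structure considered in \cite[\S\S4.2, 4.4]{E22}. There, $\M$ has a good filtration, $\UU$ is a finite Stein covering and $p\gg0$. The lift of $\HH^q_{DR,(2)}(\wt X,\M)$ is $H^q(L)$, where $L$ is a bounded complex of Hilbert $\Gamma$-modules of finite type with a continuous equivariant quasi-isomorphism to the Fr\'echet complex $\mathcal C(\UU,\A\otimes F_pDR(\M))$. We do not need the existence of such an $L$, only the following observation.

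\begin{lem}\label{agree}
For any such $L$, the object $H^q(L)$ is a Hilbert presentation.
\end{lem}

\begin{proof}
The terms $\F$ of $F_pDR(\M)$ are coherent over $\OO_X$. The topology of $(\A\otimes\F)(U)$ is defined by quotient norms \cite[\S\S1, 2, 3.8]{CD}. That is, if $V\Subset U$ is a small polydisc and $m_1,\dots,m_b$ generate $\F$ near $\overline V$, then restriction to $V$ maps $(\A\otimes\F)(U)$ continuously to the Hilbert space $\wt B(V)^b/N$, where $N$ is the kernel of $f\mapsto\sum f_i\otimes m_i$. Identifying this quotient with $N^\perp$, we see that every continuous equivariant linear map from a $\Gamma$-Hilbert space to $(\A\otimes\F)(U)$ is bounded. It remains to restrict to a covering $\UU_j$ that refines $\UU$.
\end{proof}

\section{Refined $L^2$-cohomology}

\subsection{Direct images and the index formula}

We return to the setting of Section 1. If $Q$ is a finitely generated projective $k\Gamma$-module, then $\ell^2\otimes_{k\Gamma}Q$ is a Hilbert $\Gamma$-module of finite type, and $k\Gamma$-linear maps induce $\Gamma$-operators. We thus have a $\partial$-functor
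$$\HH_2(Y,-):D_\Gamma(Y)\to D^bE_f(\Gamma),\qquad \HH_2(Y,F)=\ell^2\otimes_{k\Gamma}K(F).$$
Write $\HH^q_2(Y,F)$ for its cohomology objects and $\overline{\HH}{}^q_2(Y,F)$ for their reduced parts. By Proposition \ref{perfect}, $\Phi(\HH_2^q(Y,F))=\HH^q_{(2)}(Y,F)$ naturally.

If $k=\R$, then $K(F\otimes\C)=K(F)\otimes\C$, so $\HH_2(Y,F\otimes\C)=\HH_2(Y,F)$, and conjugation on $\ell^2$ gives this complex a real structure. The simplicial cochain complex of \cite[\S4.1]{E22} is a \v Cech complex of $\pi_!F$ made of finitely generated projective modules, and it is one possible choice of $K(F)$. So $\HH_2^q(Y,F)$ is the lift of $\HH^q_{(2)}(Y,F)$ considered there.

In what follows we use that every $F\in D_\Gamma(Y)$ has a bounded resolution $I$ by equivariant c-soft sheaves, namely a truncated Godement resolution. The complex $\Gamma_c(Y,I)$ represents $R\Gamma_c(Y,F)$, so there is a $k\Gamma$-linear quasi-isomorphism $K(F)\to\Gamma_c(Y,I)$, canonical up to homotopy.

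\begin{prop}\label{betti}
\begin{enumerate}
\item For a proper equivariant morphism $f:Y\to Y'$ of cocompact subanalytic $\Gamma$-spaces, there is a natural isomorphism $\HH_2(Y,F)\cong\HH_2(Y',Rf_*F)$.
\item If $\Gamma$ acts freely and $F=\pi^{-1}F_0$, then
$$\sum_q(-1)^q\dim_\Gamma\HH^q_2(Y,F)=\sum_q(-1)^q\dim_k\HH^q(X,F_0).$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $f$ is proper, $f_*I$ is a complex of c-soft sheaves representing $Rf_*F$, and $\Gamma_c(Y',f_*I)=\Gamma_c(Y,I)$. Hence $K(Rf_*F)\cong K(F)$.

(2) By additivity of the von Neumann dimension, the left side is additive on distinguished triangles. On $\Ind F_{Z_i}$ it equals the Euler characteristic with compact supports $\chi_c(Z_i,F)$, because $K(\Ind F_{Z_i})=k\Gamma\otimes_k\HH^\bullet_c(Z_i,F)$. By Lemma \ref{cut}, the left side is therefore $\sum_i\chi_c(\pi Z_i,F_0)=\chi(X,F_0)$.
\end{proof}

\subsection{$L^2$ Poincar\'e--Verdier duality}

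We use the standard description of the Verdier dual $\mathbb DF$ \cite[V, \S7]{Bor}. For a c-soft sheaf $J$ on $Y$, the formula $J^\vee(U)=\Hom_k(\Gamma_c(U,J),k)$ defines a flabby sheaf. For a bounded c-soft resolution $I$ of $F$, the complex $I^\vee$ represents $\mathbb DF$. This construction is canonical, hence equivariant.

\begin{prop}\label{duality}
The complex $\HH_2(Y,\mathbb DF)$ is naturally isomorphic to the topological dual of $\HH_2(Y,F)$. In particular there are functorial, $\Gamma$-invariant, perfect pairings of Hilbert $\Gamma$-modules
$$\overline{\HH}{}^{\,q}_2(Y,F)\times\overline{\HH}{}^{\,-q}_2(Y,\mathbb DF)\longrightarrow\C,$$
which respect the real structures if $k=\R$.
\end{prop}

\begin{proof}
For a $k\Gamma$-module $Q$, let $Q^\sharp$ be the module of linear forms $\phi:Q\to k$ such that, for each $s\in Q$, $\phi(\gamma s)=0$ for all but finitely many $\gamma$. This is an additive contravariant functor, and $(k\Gamma)^\sharp=k\Gamma$. So it preserves finitely generated projective modules. For such a module $Q$, evaluation extends by continuity to a perfect invariant pairing
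$$(\ell^2\otimes_{k\Gamma}Q)\times(\ell^2\otimes_{k\Gamma}Q^\sharp)\to\C.$$
Indeed, for $Q=k\Gamma$ it is $\sum_\gamma\xi_\gamma\eta_\gamma$, and the general case follows by taking sums and summands. The pairing is natural in $Q$, and it commutes with conjugation if $k=\R$.

A global section of $I^\vee$ is a linear form on $\Gamma_c(Y,I)$ which kills the sections supported away from its own support. Since the action is proper, $\Gamma_c(Y,I^\vee)\subset\Gamma_c(Y,I)^\sharp$. Composing with the transpose of $K(F)\to\Gamma_c(Y,I)$ gives a morphism of contravariant $\partial$-functors
$$\delta:R\Gamma_c(Y,\mathbb DF)\longrightarrow K(F)^\sharp.$$

Let $F=\Ind G$. Take $I=\Ind J$, where $J$ is a bounded c-soft resolution of $G$ supported in a compact set. By local finiteness, $I^\vee=\Ind(J^\vee)$. Choose a quasi-isomorphism $H\to\Gamma_c(Y,J)$ from a finite dimensional graded space, so that $K(F)=k\Gamma\otimes_kH$. Then $\delta$ is the map
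$$k\Gamma\otimes_k\Hom_k(\Gamma_c(Y,J),k)\longrightarrow k\Gamma\otimes_k\Hom_k(H,k),$$
which is a quasi-isomorphism. By Lemma \ref{cut}, $\delta$ is always invertible.

Thus $K(\mathbb DF)\cong K(F)^\sharp$ in $\mathcal P$, which proves the first claim. The second follows because dual complexes of Hilbert spaces have dual reduced cohomology.
\end{proof}

\subsection{The comparison isomorphism}

Let $X$ again be a compact complex manifold, and $Y=\wt X$.

\begin{prop}\label{exists}
Let $\M$ be a coherent $\D_X$-module such that $DR(\M)$ is constructible. Then $\iota\theta$ makes $\HH^q_2(\wt X,\pi^{-1}DR(\M))$ a Hilbert presentation of $\HH^q_{DR,(2)}(\wt X,\M)$.
\end{prop}

\begin{proof}
Put $K=K(\pi^{-1}DR(\M))$. By Propositions \ref{perfect} and \ref{local}, the map $\iota\theta:\ell^2\otimes_{\C\Gamma}K\to\Cech_2(\M)$ is a quasi-isomorphism. It remains to see that it is bounded in each degree.

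Since $K^q$ is a summand of a free module of finite rank, it suffices to show that $\xi\mapsto\iota(\xi\otimes c)$ is bounded on $\ell^2$ for each cochain $c$ of $\pi_!\pi^{-1}DR(\M)$. On a small open set $V$, a component of $c$ is a finite sum $\sum_a1_{V_a}\otimes m_a$, where the $V_a$ are sheets above $V$ and the $m_a$ are sections of $DR(\M)$. The corresponding component of $\iota(\xi\otimes c)$ is $\sum_af_a(\xi)\otimes m_a$, with
$$f_a(\xi)=\sum_\gamma\xi_\gamma1_{\gamma V_a}.$$
Each $f_a$ is a $\Gamma$-operator $\ell^2\to\wt B(V)$, of norm $\mathrm{vol}(V)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Kernels and cokernels in $MD'(X)$ are computed componentwise, so $\MM\mapsto DR(\MM^{DR})$ is an exact functor to complexes of sheaves. Its values are constructible, being isomorphic through $\alpha$ to the complexified Betti components. Taking total complexes extends it to a $\partial$-functor $\mathrm B:D^bMD'(X)\to D^b_c(X,\C)$. Set
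$$L_2dR=\HH_2(\wt X,\pi^{-1}\mathrm B(-)).$$
Propositions \ref{betti} and \ref{duality} give the statements on direct images, the index and duality.

For $\MM=(\M,P,\alpha)$, the isomorphism $\alpha$ induces
$$\HH_2(\wt X,\pi^{-1}P)\cong L_2dR(\MM)\quad\text{in }D^bE_f(\Gamma).$$
This is functorial because morphisms of triples commute with $\alpha$. It gives the first isomorphism of the theorem.

By Proposition \ref{exists}, $H^q(L_2dR(\MM))$ is a Hilbert presentation of $\HH^q_{DR,(2)}(\wt X,\M)$. By Corollary \ref{unique} it is canonically isomorphic in $E_f(\Gamma)$ to every other Hilbert presentation. By Lemma \ref{agree} this includes the one of \cite{E22} when $\M$ has a good filtration. The underlying linear map is induced by $\iota\theta$, which is natural in $\M$ on cohomology. Since $\Phi$ is faithful, the isomorphism is functorial in $E_f(\Gamma)$. This gives the second isomorphism.
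\end{proof}

\section*{Concluding remarks}

One may replace $\mathrm B$ by the realization of the complex of perverse sheaves $\MM^{Betti}$ \cite[3.1.9--3.1.10]{BBD}. The two choices agree on $MD'(X)$ through $\alpha$, and the rest of the proof is unchanged. With this choice $L_2dR$ has a real structure on every complex.

Our finiteness comes from the constructibility of $DR(\M)$. The argument therefore does not reprove the finiteness theorem of \cite{Eys} for coherent analytic sheaves. That theorem is not needed for Theorem \ref{main}, but \cite{E22} also uses it for non-holonomic modules and for the Hodge filtration.

\end{document}
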